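# A short proof of the Kim–Mizuno formulas for genus character $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Mizuno proved a product formula and a functional equation for genus character $L$-functions of arbitrary quadratic orders over $\mathbb F_q[T]$, $q$ odd. They also obtained class number formulas in terms of continued fractions. We give short proofs of both theorems in full generality. The Euler factors at the conductor all come from one first-order recursion. The class number formulas then follow from the functional equation, because the partial quotients encode the first half of the coefficients of $L(s,\chi)/\zeta(2s)$.

## 1. Introduction

### Previous work

Over $\mathbb Q$, the product formula for genus character $L$-functions of quadratic orders is due in part to Chinta and Offen [CO], and in general to Kaneko and Mizuno [KaM]. The simplest earlier proof I know is Ibukiyama's [I]. It describes ideals and genus characters idelically, using class field theory and local norm groups, and then counts local ideals.

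For the trivial character, Espinosa [E] gave a recursion in the conductor that reduces the count of all ideals to the count of invertible ones. The invertible ones are then counted by valuation type and unit indices. Espinosa and Karaganis [EK] count them on a tree, separately in the split, inert and ramified cases.

Over $\mathbb F_q[T]$, the general results are Theorems 1.3 and 1.4 of Kim and Mizuno [KiM], restated below as Theorems 1 and 2. Special cases of Theorem 2 are due to Hayes [H], González [G] and Richter (see [KiM, §1]).

The proof of Theorem 1 in [KiM] uses composition of forms, factorization of ideals, a list of four types of ideals of prime-power norm, a nine-case table of character sums, and four separate summations. The proof of Theorem 2 there uses partial zeta functions and fundamental units, quotes Hayes' evaluation of sector zeta functions, and compares two continued fraction algorithms.

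### What is new

The theorems are those of [KiM]. The contribution is two simplifications of their proofs.

1. **One recursion replaces the classification of ideals.** The twisted Euler factor at $P$ satisfies $Z_m=1+\lambda_m|P|^{-2s}Z_{m-1}$, where $\lambda_m$ counts points of a projective line. The argument does not depend on how $P$ splits or on whether $P$ divides $D_1$ or $D_2$. It needs no ideles, class field theory, unit indices, composition or ideal factorization.
2. **Theorem 2 is a corollary of Theorem 1.** Only elementary reduction theory and the classical class number formula are needed to deduce it. Partial zeta functions, fundamental units and Hayes' formulas are not used.

Several ingredients are classical. Dirichlet series over pairs $(A,\,B\bmod A)$ appear in Zagier [Z], and the splitting of the genus character in Lemma 3 is in the spirit of [GKZ, §I.2]. The substitution in Lemma 4 is the usual one relating discriminants $E$ and $P^2E$ [B, Ch. 7]; compare Patane's identity for theta series [P]. Reduction theory over $\mathbb F_q[T]$, and the use of a functional equation to halve the number of unknown coefficients, go back to Artin [A].

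## 2. Definitions and statements

Let $q$ be odd, $R=\mathbb F_q[T]$, and let $g$ generate $\mathbb F_q^\times$. Primes are monic. For nonzero $Z\in\mathbb F_q((1/T))$, write $|Z|=q^{\deg Z}$, $\operatorname{sgn}Z$ for the leading coefficient, and $\lfloor Z\rfloor$ for the polynomial part. Put $\eta(Z)=1$ if $\operatorname{sgn}Z$ is a square, and $\eta(Z)=-1$ otherwise. Throughout,
$$U=q^{-s},\qquad \tau=\pi i/\log q .$$
The Jacobi symbol $\left(\frac MF\right)$ ignores constant factors of $F$. For square-free $D$, put
$$L(s,J_D)=\sum_{F\text{ monic}}\Big(\frac FD\Big)|F|^{-s},\qquad
G_D(s)=\begin{cases}U^{(1-\deg D)/2},&\deg D\text{ odd},\\ U^{(2-\deg D)/2}/(1-U),&\deg D\text{ even}.\end{cases}$$

Fix a nonsquare $\Delta=D_1D_2F_0^2$, with $D_1,D_2$ square-free and $F_0$ monic, and let $\mathcal O=R[\sqrt\Delta]$. The class number $h(\Delta)$ counts invertible fractional ideals modulo principal ones. The narrow class number $h^+(\Delta)$ counts them modulo the ideals $z\mathcal O$ with $\eta(z\bar z)=1$.

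**The genus character.** Let $f=[A,B,C]=AX^2+BXY+CY^2$ be a primitive form whose discriminant $B^2-4AC$ is divisible by $D_1$. Modulo a prime $Q\mid D_1$, it is a nonzero constant times the square of a nonzero linear form. Hence
$$\chi(f)=\prod_{Q\mid D_1}\Big(\frac{r_Q}{Q}\Big),\qquad r_Q\text{ any value of $f$ prime to }Q,$$
is well defined. One can take $r_Q=A$ if $Q\nmid A$, and $r_Q=C$ otherwise.

**The $L$-function.** By Hermite normal form, each nonzero ideal of $\mathcal O$ is uniquely
$$\mathfrak a=S\big(2AR+(B+\sqrt\Delta)R\big),\qquad B^2-4AC=\Delta,$$
with $S,A$ monic and $B$ taken modulo $A$. Its index is $|S^2A|$. It is invertible exactly when $[A,B,C]$ is primitive: in that case $\mathfrak a\bar{\mathfrak a}=S^2A\mathcal O$, while if a prime $P$ divides $A,B,C$, then $\sqrt\Delta/P\notin\mathcal O$ multiplies $\mathfrak a$ into itself.

For invertible $\mathfrak a$, put $\chi(\mathfrak a)=\chi([A,B,C])$. This is the definition in [KiM], since the displayed basis is oriented and has associated form $[A,B,C]$. Define
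$$L(s,\chi)=\sum_{\mathfrak a\subset\mathcal O\text{ invertible}}\chi(\mathfrak a)\,[\mathcal O:\mathfrak a]^{-s}.$$

Define $\kappa\in\{0,1\}$ by $(-1)^\kappa=\eta\big((-1)^{\deg\Delta}\Delta\big)$. For a prime $P$, put
$$N=|P|,\quad x=N^{-s},\quad m=v_P(F_0),\quad \alpha=\Big(\frac P{D_1}\Big),\quad \beta=(-1)^{\kappa\deg P}\Big(\frac P{D_2}\Big),$$
$$\epsilon_P=\frac{(1-\alpha x)(1-\beta x)-N^{m-1}x^{2m}(Nx-\alpha)(Nx-\beta)}{1-Nx^2}.$$
Write $\mathcal E(U)=\prod_{P\mid F_0}\epsilon_P$.

**Theorem 1.** *For $\operatorname{Re}s>1$,*
$$L(s,\chi)=L(s,J_{D_1})\,L(s+\kappa\tau,J_{D_2})\,\mathcal E(U).$$
*The function $L(s,\chi)$ continues meromorphically to $\mathbb C$, and*
$$\Lambda=|F_0|^s\,G_{D_1}(s)\,G_{D_2}(s+\kappa\tau)\,L(s,\chi)$$
*is invariant under $s\mapsto1-s$.*

For the second theorem, let $D_1,D_2$ be monic with degrees of the same parity. Then $\deg\Delta=2d$ and $\kappa=0$. Choose $\sqrt\Delta\in\mathbb F_q((1/T))$ with leading coefficient $1$.

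Let $\mathbb X$ be the set of all $W=(B+\sqrt\Delta)/(2A)$ with $[A,B,C]$ primitive of discriminant $\Delta$, and put $\chi(W)=\chi([A,B,C])$. Call $W$ *reduced* if $|\overline W|<1<|W|$. Put $\sigma W=1/(W-\lfloor W\rfloor)$. The partial quotients of $W$ are $M_r=\lfloor\sigma^{r-1}W\rfloor$. Its quasi-period is the least $\partial\ge1$ with $\sigma^\partial W\in\mathbb F_q^\times W$.

Let $W^{(1)},\dots,W^{(h(\Delta))}$ be any reduced representatives of the $\mathrm{GL}_2(R)$-classes in $\mathbb X$ (see Lemma 6). Denote their partial quotients by $M_r^{(j)}$ and their quasi-periods by $\partial_j$. Put $\rho=\eta^{\deg D_1}$. For a function $\varphi$ of an integer $l\ge1$, write
$$\langle\varphi(l)\rangle=\sum_{j=1}^{h(\Delta)}\chi(W^{(j)})\sum_{r=1}^{\partial_j}\rho\big((-1)^{r-1}M_r^{(j)}\big)\,\varphi\big(\deg M_r^{(j)}\big).$$

**Theorem 2.** (1) *Suppose $\deg D_1,\deg D_2$ are even, and put*
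$$\Sigma=(-1)^d\Big\langle 4q(-1)^l\,\frac{q^l-1}{q-1}+(q-1)\big(1-(-1)^l\big)\Big\rangle .$$
*If $D_1,D_2\ne1$, then $h(gD_1)h(gD_2)\,\mathcal E(-1)=\Sigma/(q+1)^2$. If $D_1=1$, so that $\chi=1$, then $h(gD_2)\,\mathcal E(-1)=\Sigma/(q+1)$.*

(2) *Suppose $\deg D_1,\deg D_2$ are odd. Then $h^+(\Delta)=2h(\Delta)$, and*
$$u^d\Big\langle u^l\,\frac{q^l-1}{q-1}\Big\rangle=\begin{cases}h(D_1)h(D_2)\,\mathcal E(u),&u=\eta(-1),\\ h(gD_1)h(gD_2)\,\mathcal E(u),&u=-\eta(-1).\end{cases}$$

Here $\mathcal E$ is symmetric in $D_1,D_2$, so part (1) covers the case $\{D_1,D_2\}=\{D,1\}$ of [KiM]. The last term of $\Sigma$ sums to the term written there as $2t^{(j)}(q-1)$.

**Results used.** We use the fact that a smooth conic over $\mathbb F_N$ has $N+1$ points, and three textbook results.

* **(F1) Reciprocity** [R, Ch. 3]. For $M\neq0$ put $M^*=(-1)^{\deg M}M/\operatorname{sgn}M$. For monic $F$ and $c\in\mathbb F_q^\times$, we have $\left(\frac FM\right)=\left(\frac{M^*}F\right)$ and $\left(\frac cF\right)=\eta(c)^{\deg F}$.
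* **(F2) Quadratic $L$-functions** [R, Prop. 4.3, Thm. 5.9, Ch. 17]. Let $D$ be square-free. Then $L(s,J_D)$ is a polynomial in $U$ if $\deg D>0$, and is $1/(1-qU)$ otherwise. The product $G_D(s)L(s,J_D)$ is invariant under $s\mapsto1-s$.
* **(F3) Artin's class number formula** ([R, Thm. 17.8A], rewritten using (F1) and (F2)). Let $D\ne1$ be monic and square-free. If $\deg D$ is even, $L(s,J_D)$ equals $h(gD)$ at $U=-1$. If $\deg D$ is odd, it equals $h(D)$ at $U=\eta(-1)$ and $h(gD)$ at $U=-\eta(-1)$.

## 3. Proof of Theorem 1

Replacing $(D_1,D_2)$ by $(cD_1,c^{-1}D_2)$ with $c\in\mathbb F_q^\times$ changes nothing in the statement. So in this section we assume $D_1=D_1^*$. Then $D_2/D_2^*=\Delta/\Delta^*=(-1)^{\deg\Delta}\operatorname{sgn}\Delta$, and (F1) gives
$$\alpha=\Big(\frac{D_1}P\Big),\qquad\beta=\Big(\frac{D_2}P\Big).$$

We work with formal power series in $U$ until the end of the section. Let $\mathcal S_E(A)$ be the set of primitive forms $[A,B,C]$ of discriminant $E$, with $B$ taken modulo $A$. Changing $B$ to $B+2tA$ replaces $f$ by
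$$f(X+tY,Y)=[A,\,B+2tA,\,f(t,1)],$$
which has the same values. Put $\theta(A)=\sum_{f\in\mathcal S_\Delta(A)}\chi(f)$. By definition,
$$L(s,\chi)=\sum_{S\text{ monic}}|S|^{-2s}\sum_{A\text{ monic}}\theta(A)|A|^{-s}.\tag{1}$$

**Lemma 3.** *The function $\theta$ is multiplicative.*

*Proof.* Let $A_1,A_2$ be coprime. By the Chinese remainder theorem,
$$f=[A_1A_2,B,C]\ \longmapsto\ (f_1,f_2)=\big([A_1,B,A_2C],\ [A_2,B,A_1C]\big)$$
is a bijection $\mathcal S_\Delta(A_1A_2)\to\mathcal S_\Delta(A_1)\times\mathcal S_\Delta(A_2)$. Let $Q\mid D_1$. If $Q\nmid A_1A_2$, take $r_Q=A_1A_2,\ A_1,\ A_2$ for $f,f_1,f_2$ respectively. If $Q$ divides $A_1$, say, take $r_Q=C,\ A_2C,\ A_2$. In both cases the product of the three values is a square. Hence $\chi(f)=\chi(f_1)\chi(f_2)$. ∎

So (1) is an Euler product. Fix $P$, $D_1$, $D_2$ and the prime-to-$P$ part of $F_0$, and let $m=v_P(F_0)$ vary. The Euler factor at $P$ is
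$$Z_m=\frac1{1-x^2}\sum_{a\ge0}\theta(P^a)x^a .$$
Put $\gamma=\prod_{Q\mid D_1,\,Q\ne P}\left(\frac PQ\right)$. Put $\psi(r)=\left(\frac rP\right)$ if $P\mid D_1$, and $\psi(r)=\left(\frac rP\right)^2$ otherwise. For a primitive $f=[P^a,B,C]$ with discriminant divisible by $D_1$, the definition of $\chi$ reads
$$\chi(f)=\gamma^a\psi(r)\qquad\text{for every value $r$ of $f$ prime to }P.\tag{2}$$

**Lemma 4.** *If $\Delta=P^2E$ with $E\in R$, then*
$$Z_m=1+\frac{x^2}{1-x^2}\sum_{b\ge0}x^b\sum_{f\in\mathcal S_E(P^b)}\ \sum_{v\in\mathbb P^1(R/P)}\gamma^b\psi(f(v)).\tag{3}$$

*Proof.* Let $[P^a,B,C]$ be primitive of discriminant $P^2E$, with $a\ge1$. Then $P\mid B$, hence $P\nmid C$, hence $a\ge2$. So the form is $[P^{b+2},PB',C]$, where $[P^b,B',C]$ has discriminant $E$, $P\nmid C$, and $B'$ is taken modulo $P^{b+1}$. In other words, $\mathcal S_\Delta(P^{b+2})$ is listed without repetition by
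$$f(PX+tY,Y),\qquad f\in\mathcal S_E(P^b),\quad t\bmod P,\quad P\nmid f(t,1),$$
with one fixed representative for each $f$. By (2), this form has character $\gamma^b\psi(f(t,1))$. Since $\psi$ vanishes on multiples of $P$,
$$\sum_{a\ge0}\theta(P^a)x^a=1+x^2\sum_{b\ge0}x^b\sum_{f\in\mathcal S_E(P^b)}\ \sum_{t\bmod P}\gamma^b\psi(f(t,1)).$$
At the remaining point $v=(1:0)$ we have $\psi(f(v))=\psi(P^b)$. This is $1$ for the single form with $b=0$, and $0$ for all others. So including that point and replacing the initial $1$ by $1-x^2$ preserves the identity. Divide by $1-x^2$. ∎

**The recursion.** Let $m\ge1$, so that $E=D_1D_2(F_0/P)^2$. A primitive form $f$ of discriminant $E$ has $1+\left(\frac EP\right)$ zeros among the $N+1$ points of $\mathbb P^1(R/P)$. At every other point, $\gamma^b\psi(f(v))=\chi(f)$ by (2). The innermost sum in (3) is therefore $\big(N-\left(\frac EP\right)\big)\chi(f)$. Since $\left(\frac EP\right)$ is $\alpha\beta$ for $m=1$ and $0$ for $m\geq2$,
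$$Z_1=1+(N-\alpha\beta)x^2Z_0,\qquad Z_m=1+Nx^2Z_{m-1}\quad(m\ge2).\tag{4}$$

**Lemma 5.** $Z_0=(1-\alpha x)^{-1}(1-\beta x)^{-1}$.

*Proof.* Suppose $P\nmid D_1$. Then $P^2\nmid\Delta$, so every form $[P^a,B,C]$ of discriminant $\Delta$ is primitive, and its character is $\alpha^a$. For $a\ge1$ the congruence $B^2\equiv\Delta\pmod{P^a}$ has $(1+\delta)\delta^{a-1}$ solutions, where $\delta=\left(\frac\Delta P\right)=\alpha\beta$ and $0^0=1$. Thus $\theta(P^a)=(\alpha+\beta)\beta^{a-1}$, and $(1-x^2)Z_0=(1+\alpha x)/(1-\beta x)$. This is the claim, as $\alpha^2=1$.

Suppose $P\mid D_1$ and $P\nmid D_2$. The only form with $a\ge1$ is $[P,0,-\Delta/(4P)]$. By (F1), $\gamma=\left(\frac{D_1/P^*}P\right)$, so the character of this form is
$$\Big(\frac{D_1/P^*}P\Big)\Big(\frac{-\Delta/P}P\Big)=\Big(\frac{(-1)^{1+\deg P}D_2}P\Big)=\beta,$$
because $(1+\deg P)\deg P$ is even. Thus $(1-x^2)Z_0=1+\beta x$. This is the claim, as $\alpha=0$ and $\beta^2=1$.

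Suppose $P$ divides both $D_1$ and $D_2$, so $\alpha=\beta=0$. Then Lemma 4 applies with $P\nmid E$. The conic $z^2=f(X,Y)$ is smooth modulo $P$, so $\sum_v\big(1+\psi(f(v))\big)=N+1$. The innermost sums in (3) therefore vanish, and $Z_0=1$. ∎

**The product formula.** Put $w_m=1-(1-Nx^2)Z_m$. By (4), $w_m=Nx^2w_{m-1}$ for $m\ge2$. By (4) and Lemma 5,
$$w_1=x^2Z_0\big[N(1-\alpha x)(1-\beta x)-(N-\alpha\beta)(1-Nx^2)\big]=x^2Z_0\,(Nx-\alpha)(Nx-\beta).$$
Hence $Z_m=(1-w_m)/(1-Nx^2)=\epsilon_PZ_0$ for all $m\ge1$. Multiplying over all $P$ gives the product formula as an identity of power series.

**Convergence and the functional equation.** Let $m\ge1$. Put $y=N^s$, $y'=N^{1-s}$ and $p(y)=y^{m-1}(y-\alpha)(y-\beta)$. Then
$$N^{ms}\epsilon_P=\frac{p(y)-p(y')}{y-y'}$$
is a symmetric polynomial in $y,y'$ of degree $m$. So $\mathcal E$ is a polynomial in $U$, and $|F_0|^s\mathcal E$ is invariant under $s\mapsto1-s$.

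By (F2), $L(s,\chi)$ is thus a rational function of $U$ with no pole in $|U|<1/q$. The case $D_1=1$, where $\chi=1$, shows that the sum over ideals converges absolutely for $\operatorname{Re}s>1$. The functional equation follows from (F2), since functions of $U$ have period $2\tau$ and $1-(s+\kappa\tau)\equiv(1-s)+\kappa\tau\pmod{2\tau}$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Now $D_1,D_2$ are monic. We speak of the *even* or *odd* case according to the parity of their degrees. By (1),
$$(1-qU^2)L(s,\chi)=\sum_{n\ge0}c_nU^n,\qquad c_n=\sum_{\substack{A\text{ monic}\\ \deg A=n}}\theta(A).\tag{5}$$
We show that the continued fractions give $c_0,\dots,c_{d-1}$, and that these coefficients determine $L(s,\chi)$.

### 4.1. The first $d$ coefficients

By the Euclidean algorithm, the action of $\mathrm{GL}_2(R)$ is generated by $W\mapsto W+M$, $W\mapsto cW$ and $W\mapsto1/W$, with $M\in R$ and $c\in\mathbb F_q^\times$. These replace the form $f$ of $W$ by $f(X+MY,Y)$, $c^{-1}f(X,cY)$ and $-f(Y,X)$ respectively. Since $\left(\frac c{D_1}\right)=\rho(c)$, we get
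$$\chi(cW)=\rho(c)\chi(W),\qquad\chi(\sigma W)=\rho(-1)\chi(W).\tag{6}$$

Given $A$, each residue class of $B$ modulo $A$ contains exactly one $B$ with $|\overline W|<1$. Since $W-\overline W=\sqrt\Delta/A$, this $W$ is reduced exactly when $\deg A<d$, and then it has the same leading term as $\sqrt\Delta/A$. Let $\mathbb Y$ be the set of reduced elements modulo $\mathbb F_q^\times$. Scaling $A$ to be monic gives a bijection
$$\mathbb Y\ \longleftrightarrow\ \bigsqcup_{\substack{A\text{ monic}\\ \deg A<d}}\mathcal S_\Delta(A),\qquad\text{with }\operatorname{sgn}W=1,\quad\deg W=d-\deg A.\tag{7}$$
In particular $\mathbb Y$ is finite.

The next lemma is classical. We include a proof, whose last part follows Serret's argument for real numbers.

**Lemma 6.** *The set $\mathbb X$ has $h(\Delta)$ classes, and each contains a reduced element. The map $\sigma$ permutes $\mathbb Y$, and two reduced elements are equivalent exactly when they lie on the same cycle.*

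*Proof.* Up to scaling, the invertible ideals are the lattices $R+RW$ with $W\in\mathbb X$. Two such lattices are proportional exactly when the $W$'s are equivalent. This gives the number of classes.

In a given class, choose $W$ with $\deg A$ minimal, and translate it so that $|\overline W|<1$. The form of $1/W$ has first coefficient $-C$, so $|W\overline W|=|C/A|\ge1$. Hence $W$ is reduced.

Let $W$ be reduced and $M=\lfloor W\rfloor$. Then $|\sigma W|>1$, and $1/\overline{\sigma W}=\overline W-M$ has polynomial part $-M$, of positive degree. So $\sigma W$ is reduced, and it determines $M$ and hence $W$. Also $\sigma(cW)=c^{-1}\sigma W$. Therefore $\sigma$ permutes the finite set $\mathbb Y$, and each cycle lies in one class.

Conversely, write $W\approx V$ if $\sigma^iW\in\mathbb F_q^\times\sigma^jV$ for some $i,j\ge0$. This is an equivalence relation on $\mathbb X$, so it suffices to check it on the generators. Clearly $W+M\approx W\approx cW$. If $|W|\ne1$, one of $W,\,1/W$ is the image of the other under $\sigma$. If $|W|=1$, write $W=c+1/V$ with $V=\sigma W$. Then $1/W=c^{-1}+1/(-c^2V-c)$, so $\sigma(1/W)=-c^2V-c\approx V\approx W$. ∎

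By (6), the weight $\chi(W)\rho(W)$ is well defined on $\mathbb Y$, and its value at $\sigma^{r-1}W^{(j)}$ is $\chi(W^{(j)})\rho\big((-1)^{r-1}M_r^{(j)}\big)$. Summing over $\mathbb Y$ first cycle by cycle, and then by (7), gives
$$\langle\varphi(l)\rangle=\sum_{W\in\mathbb Y}\chi(W)\rho(W)\,\varphi(\deg W)=\sum_{l=1}^dc_{d-l}\,\varphi(l).\tag{8}$$

### 4.2. The functional equation determines the rest

Put
$$(G,e)=(1,0)\ \text{ in the odd case},\qquad (G,e)=\Big(\frac U{(1-U)^2},\,1\Big)\ \text{ in the even case}.$$
Then $\Lambda=G\,U^{1-d}L(s,\chi)$. By Theorem 1, $\Lambda$ is invariant under $U\mapsto U'=1/(qU)$.

**Proposition 7.** *Let $\Phi(U)=G(U)\,\langle U^{-l}-e\rangle$. Then*
$$(U^{-1}-qU)\,\Lambda=\Phi(U)-\Phi(U').$$

*Proof.* Let $H(U)$ be the left side minus the right side. It is a rational function with $H(U')=-H(U)$. We show that it has more zeros than poles on the Riemann sphere.

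By (5) and (8), near $U=0$,
$$H(U)=G(U)\Big(e\sum_{n<d}c_n+\sum_{n\ge d}c_nU^{n-d}\Big)+\Phi(U').$$
Since $\Phi(\infty)=0$, the function $H$ is regular at $0$, and in the even case it vanishes there. By antisymmetry the same holds at $\infty$.

In the odd case, $L(s,\chi)$ is a polynomial in $U$ by Theorem 1 and (F2). So $H$ has no poles. It vanishes at the fixed point $q^{-1/2}$ of $U\mapsto U'$, so $H=0$.

In the even case, at most one $D_i$ equals $1$, so $(1-qU)L(s,\chi)$ is a polynomial. Hence the only possible poles of $\Lambda$ in $\mathbb C^\times$ are $1/q$ and $1$. The first is at most simple, and so is the second, by the functional equation. The only possible pole of $\Phi$ in $\mathbb C^\times$ is a simple one at $1$, because each $U^{-l}-1$ vanishes there. Thus $H$ has at most two poles, counted with multiplicity. It vanishes at $0$, $\infty$ and $q^{-1/2}$, so again $H=0$. ∎

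### 4.3. Evaluation

In the odd case, put $U=u=\pm1$ in Proposition 7. This gives $u^d(1-q)L(s,\chi)=\langle u^l(1-q^l)\rangle$, that is,
$$L(s,\chi)\big|_{U=u}=u^d\Big\langle u^l\,\frac{q^l-1}{q-1}\Big\rangle .$$

In the even case, put $U=-1$. Since $G(-1)=-1/4$ and $G(-1/q)=-q/(q+1)^2$,
$$(-1)^d\,\frac{q-1}4\,L(s,\chi)\big|_{U=-1}=\Big\langle\frac{1-(-1)^l}4+\frac{q\big((-q)^l-1\big)}{(q+1)^2}\Big\rangle .$$
Multiply by $4(-1)^d(q+1)^2/(q-1)$ and use $(q+1)^2=(q-1)^2+4q$. The result is
$$(q+1)^2\,L(s,\chi)\big|_{U=-1}=\Sigma .$$

On the other hand, $L(s,\chi)=L(s,J_{D_1})L(s,J_{D_2})\,\mathcal E(U)$ by Theorem 1. Substituting (F3), and the value $1/(q+1)$ of $L(s,J_1)$ at $U=-1$, gives all four class number formulas.

It remains to prove $h^+(\Delta)=2h(\Delta)$ in the odd case. The ratio $h^+/h$ is at most $2$, so it suffices to find a principal ideal that is not narrowly principal. The norm of $z=(g+1)T^d+(g-1)\sqrt\Delta$ has leading coefficient $4g$, a nonsquare. If $z\mathcal O$ were narrowly principal, some unit $X+Y\sqrt\Delta$ of $\mathcal O$ would have nonsquare norm $c\in\mathbb F_q^\times$. Then $c\equiv X^2\pmod{D_1}$, which contradicts $\left(\frac c{D_1}\right)=(-1)^{\deg D_1}=-1$. This proves Theorem 2. ∎

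**Example.** In [KiM, Example 1.5] we have $q=3$, $d=4$ and
$$L(s,\chi)=(1-2U+3U^2)(1+2U+3U^2)(1+3U^2).$$
So $(1-3U^2)L(s,\chi)=1+2U^2-18U^6-81U^8$. By (8), the signed numbers of partial quotients of degrees $4,3,2,1$ must be $1,0,2,0$. This agrees with the 21 partial quotients listed there, and it gives the value $40+2\cdot4=48$ at $U=\pm1$.
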